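\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{tcolorbox}
\usepackage{algorithm}
\usepackage{algpseudocode}
\algtext*{EndFor}
\algtext*{EndIf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}_{\ge 0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\T}{^{\mathsf{T}}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\mix}{\mathrm{mix}}
\newcommand{\base}{\mathrm{base}}

\title{Multiplicative Weights over Dynamic Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bamas, Li, and Rohwedder showed that one can add any number $m$ of packing
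constraints to an additive dynamic program and still find a solution of at most
the optimal cost, if the constraints may be violated by a factor
$O(\Delta^\epsilon\epsilon^{-2}\log m)$. Here $\Delta$ bounds the size of the
optimal solution, and the running time is polynomial for fixed $\epsilon$. Their
proof builds a recursive linear program and rounds it by a dedicated
cost-preserving procedure.

We give a short, self-contained proof without linear programming. It alternates
two textbook steps: adding and trimming lists, as for Knapsack, and
multiplicative weights. These steps produce a random solution whose
\emph{every} outcome costs at most the optimum, so the rounding can ignore
costs. The algorithm is deterministic, and the violation improves to
$O(\Delta^\epsilon\epsilon^{-1}\log m)$, which their proof gives only in the
absence of costs.
\end{abstract}

\section{Introduction}

A \emph{dynamic program} (DP) minimizes a linear function over a recursively
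defined set of solutions. One side constraint can be handled by recording its
approximate value in the table, but this becomes too expensive when there are
many constraints. \emph{Multiplicative weights} is the standard way of trading
many constraints for a single weighted one. In this paper we interleave the two
methods to reprove the main theorem of Bamas, Li, and Rohwedder~\cite{BLR25}.

We begin with their model. An \emph{Additive-DP} has a finite, partially ordered
set $\mathcal I$ of subproblems, and each $I\in\mathcal I$ has a set of
solutions $S(I)\subseteq\ZZ^d$. A base problem $I\in\mathcal I^\base$ has the
single solution $x^{(I)}$. Any other problem offers $k_I\ge1$ choices. Choice
$C$ specifies a vector $x^{(I,C)}\in\ZZ^d$ and $\ell(I,C)\ge1$ subproblems
$\Lambda_i(I,C)$ that precede $I$ in the order. With $\oplus$ denoting the
sumset,
\[
 S(I)=\bigcup_{C=1}^{k_I}\ \{x^{(I,C)}\}\oplus S(\Lambda_1(I,C))\oplus\cdots
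 \oplus S(\Lambda_{\ell(I,C)}(I,C))\ .
\]

\begin{tcolorbox}[colback=gray!10!white,colframe=gray!50!black,title=The Additive-DP Problem]
\textbf{Input:} A recurrence as above, a root
$I^\circ\in\mathcal I\setminus\mathcal I^\base$, a matrix
$A\in[0,1]^{m\times d}$, and costs $c\in\R^d$.\\[3pt]
\textbf{Output:} A vector $x^*$ minimizing $c\T x$ over all $x\in S(I^\circ)$
with $Ax\le\one$.
\end{tcolorbox}

We assume that $x^*$ exists and write $\opt=c\T x^*$. The \emph{size} of a
solution is the least number of vertices in a recursion tree that produces it,
where the tree has one vertex for each occurrence of a subproblem. The length of
the recurrence is
$\Phi=|\mathcal I^\base|+\sum_{I\notin\mathcal I^\base}\sum_{C=1}^{k_I}(\ell(I,C)+1)$.

\begin{theorem}\label{thm:main}
Consider an Additive-DP instance together with an upper bound $\Delta$ on the
size of $x^*$, and let $0<\epsilon\le1$. A deterministic algorithm with running
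time $(\Delta\Phi)^{O(1/\epsilon)}\poly(\Phi,\Delta,m,d)$ finds
$x\in S(I^\circ)$ with
\[
 c\T x\le\opt\qquad\text{and}\qquad
 Ax\le 75\,\frac{\Delta^\epsilon}{\epsilon}\ln(2m)\cdot\one\ .
\]
\end{theorem}

Theorem~1.1 of~\cite{BLR25} has the same running time, with violation
$O(\Delta^\epsilon\epsilon^{-2}\log m)$ for general $c$ and
$O(\Delta^\epsilon\epsilon^{-1}\log m)$ for $c=\zero$. Theorem~\ref{thm:main}
implies both bounds. It also covers $\epsilon>1$. Indeed, $\Delta\ge2$ because
the root is not a base problem, so in that range
$\Delta=O(\Delta^\epsilon/\epsilon^2)$ and it suffices to run the algorithm with
$\epsilon=1$.

\subsection{Applications}
The applications in~\cite{BLR25} include Robust $s$-$t$ Path, Integer
Generalized Flow, Directed Steiner Tree, Colorful Orienteering, Robust Bipartite
Matching, and Santa Claus. They use the main theorem only through its statement,
so Theorem~\ref{thm:main} can take its place. For example, consider Robust
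$s$-$t$ Path with $n$ vertices and $m\ge2$ length constraints. We obtain,
deterministically and in time $n^{O(1/\epsilon)}\poly(m)$, a path of cost at
most $\opt$ that exceeds each length bound by a factor
$O(n^\epsilon\epsilon^{-1}\log m)$.

\subsection{Overview of our algorithm}
We first rewrite the recurrence so that $x^*$ has a binary recursion tree of
height $O(\log\Delta)$. We then run a dynamic program whose table entries are
random solutions, called \emph{lotteries}. The \emph{width} of a lottery is its
largest expected load on a row of $A$. Its \emph{cost} is that of its most
expensive outcome.

Suppose that we can solve the recurrence up to some height under a single
weighted combination of the packing constraints. A \emph{sum step} extends this
by one level, by adding pairs of table entries and discarding near-duplicates.
It doubles the width. A \emph{mix step} brings the width back to $2$. It runs
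multiplicative weights and returns the uniform mixture of the answers it
receives, at the price of polynomially many recursive calls. We mix once every
$\epsilon\log\Delta$ levels. Hence only $O(1/\epsilon)$ mix steps are nested,
and the width stays $O(\Delta^\epsilon)$. A Chernoff-type induction then finds
an outcome with load $O(\Delta^\epsilon\epsilon^{-1}\log m)$.

The main simplification concerns costs. A linear program bounds the
\emph{expected} cost, and its rounding must then be kept from exceeding that
expectation. In our mix step, each answer is separately no more expensive than
the optimal subsolution it stands for, so the \emph{worst-case} cost is bounded
from the start. This removes the ellipsoid-based decomposition, the semi-random
rounding, and the second concentration analysis of~\cite[Section~4]{BLR25}. We
also do not need the recursive relaxation, its extended and explicit
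formulations, or the padding to a perfect binary tree.

\subsection{Related works}
The closest work is~\cite{BLR25}, and we keep its outer plan: reduce the height,
group the levels into $O(1/\epsilon)$ blocks, and enforce the packing
constraints in expectation for every subproblem at a block boundary. Our mix
step does the job of these constraints in their linear program. Bounding an
exponential moment by induction over a tree follows Guo et al.~\cite{GKL22}
and~\cite{BLR25}; see also Li, Xu, and Zhang~\cite{LXZ24} for robust paths.
Lotteries resemble the trees of selector and copier nodes of Dinitz, Kortsarz,
and Li~\cite{DKL23}. The cost-preserving rounding that we avoid builds on
Rohwedder, Rouhani, and Wennmann~\cite{RRW25}.

Our individual tools are classical, and we prove what we need of each. Height
reduction by subtrees with one hole is known from parallel
computation~\cite{Ruz80,VSBR83}. List trimming comes from approximation schemes
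for Knapsack~\cite{IK75}. The mix step is the multiplicative weights method for
fractional packing~\cite{PST95,AHK12}, which Young~\cite{You95} related to
rounding without solving a linear program. The derandomization uses Raghavan's
pessimistic estimators~\cite{Rag88}. Our contribution is the way the two steps
are nested, with cost measured in the worst case.

Combinatorial algorithms with similar trade-offs exist for Submodular
Orienteering. Recursive Greedy~\cite{CP05} runs in quasi-polynomial time.
Rohwedder and Zenklusen~\cite[Appendix~A]{RZ26}, based on work of Fischer and
Rohwedder, combine it with dynamic programming to get an
$O(n^\epsilon)$-approximation in polynomial time, and Rohwedder~\cite{Roh26}
obtains a subpolynomial ratio. These algorithms maximize a submodular function
over walks, whereas Theorem~\ref{thm:main} concerns packing constraints over
branching recurrences.

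\subsection{Overview of the paper}
Section~\ref{sec:reduction} reduces the height. Section~\ref{sec:rounding}
defines lotteries and rounds them. Section~\ref{sec:lottery} gives the sum and
mix steps and proves Theorem~\ref{thm:main}.

\section{Reduction from Additive-DP to shallow derivations}
\label{sec:reduction}

A \emph{grammar} consists of finitely many symbols and rules. Each rule has the
form $X\to v$ with $v\in\ZZ^d$, or $X\to YZ$ with symbols $Y,Z$. A
\emph{derivation from $X$} is a finite binary tree labeled by symbols, with $X$
at the root. Each inner node forms a rule $X'\to YZ$ with its two children, and
each leaf carries the vector $v$ of a rule $X'\to v$ for its label. The tree
\emph{derives} the sum of its leaf vectors. A single leaf has height $0$. We
write $S(X)$ for the set of vectors derivable from $X$.

\begin{lemma}\label{lem:reduction}
In polynomial time one can construct a grammar with $O(\Phi^3)$ symbols and
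rules, and a symbol $X^\circ$ in it, such that $S(X^\circ)\subseteq S(I^\circ)$
and $x^*$ has a derivation from $X^\circ$ of height at most
$D:=4(\lfloor\log_2\Delta\rfloor+1)$.
\end{lemma}

\subsection{Rephrasing Additive-DP as a grammar}
Take the subproblems as symbols, with the rule $I\to x^{(I)}$ for each base
problem. For each choice $(I,C)$, let $\ell=\ell(I,C)$, create new symbols
$Y_0,\dotsc,Y_{\ell-1}$, put $Y_\ell=I$, and add the rules
\[
 Y_0\to x^{(I,C)}\qquad\text{and}\qquad
 Y_i\to Y_{i-1}\,\Lambda_i(I,C)\quad(i=1,\dotsc,\ell)\ .
\]
The resulting grammar $G$ has at most $\Phi$ rules and at most $\Phi$ symbols,
and the two meanings of $S(I)$ agree. Each vertex of a recursion tree gives
exactly one leaf of the corresponding derivation. So $x^*$ has a derivation from
$I^\circ$ with at most $\Delta$ leaves.

\subsection{Making the height logarithmic}
We define a grammar $G'$ with symbols $[X,U]$, where $X$ is a symbol of $G$ and
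$U$ is a symbol of $G$ or $\bot$. The symbol $[X,U]$ stands for a derivation
from $X$ with a hole to be filled by a derivation from $U$, and $\bot$ means
that there is no hole. The rules are
\begin{enumerate}
 \item[(a)] $[X,X]\to\zero$ for all $X$, and $[X,\bot]\to v$ for every rule
 $X\to v$ of $G$;
 \item[(b)] $[X,U]\to[Y,U]\,[Z,\bot]$ for all $U$, whenever $X\to YZ$ or
 $X\to ZY$ is a rule of $G$;
 \item[(c)] $[X,U]\to[X,Y]\,[Y,U]$ for all $X,Y,U$.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
We use $G'$, which has the claimed size, and $X^\circ=[I^\circ,\bot]$.

\emph{No new solutions.} Put $S(\bot)=\{\zero\}$. We show by induction on the
derivation of $x\in S([X,U])$ that $x+y\in S(X)$ for all $y\in S(U)$. For
rule~(a) this is immediate. Otherwise $x=x_1+x_2$, where $x_1$ and $x_2$ are
derived from the two children. For~(b), induction gives $x_1+y\in S(Y)$ and
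$x_2\in S(Z)$, so $x+y\in S(X)$. For~(c), it gives $x_2+y\in S(Y)$ and then
$x_1+(x_2+y)\in S(X)$. In particular, $S(X^\circ)\subseteq S(I^\circ)$.

\emph{Small height.} Fix a derivation of $x^*$ in $G$ with at most $\Delta$
leaves. Let $X_p$ be the label of node $p$, and let $X_\bot=\bot$. Every node
counts as its own descendant. A \emph{piece} is a pair $(p,q)$, where $p$ is a
node and $q$ is either a descendant of $p$ or $\bot$. Its leaves are those that
descend from $p$ but not from $q$ (nothing descends from $\bot$). Let $h(p,q)$
be the least height of a derivation from $[X_p,X_q]$ of the sum of their
vectors. By~(a), $h=0$ for the \emph{trivial} pieces: $(p,p)$, and $(p,\bot)$
with $p$ a leaf.

Suppose that a descendant $z$ of $p$ has children $z_1,z_2$, in either order,
and that $q$ is $\bot$ or descends from $z_1$. Then the pieces $(p,z)$,
$(z_1,q)$, $(z_2,\bot)$ partition the leaves of $(p,q)$. Applying (c) and then
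(b) shows that
\begin{equation}\label{eq:split}
 h(p,q)\le2+\max\{h(p,z),\,h(z_1,q),\,h(z_2,\bot)\}\ .
\end{equation}

We prove by induction on $j$ that a piece with fewer than $2^j$ leaves has
$h\le4j$. The lemma follows by taking the whole tree and $j=D/4$. A piece
without leaves is trivial, which settles $j=0$. Let $j\ge1$, and call a piece
\emph{small} if it has fewer than $2^{j-1}$ leaves. Small pieces have
$h\le4j-4$ by induction. Let $(p,q)$ have fewer than $2^j$ leaves and be neither
small nor trivial. Choose a deepest descendant $z$ of $p$ such that $(z,q)$ is a
piece that is not small. Then $(p,z)$ has fewer than $2^j-2^{j-1}$ leaves, so it
is small.
\begin{itemize}
 \item Let $q=\bot$. The piece has at least two leaves, so $j\ge2$ and $z$ is
 not a leaf. By the choice of $z$, both $(z_1,\bot)$ and $(z_2,\bot)$ are small,
 and \eqref{eq:split} gives $h(p,\bot)\le4j-2$. Thus every piece with no hole
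 and fewer than $2^j$ leaves has $h\le4j-2$.
 \item Let $q\ne\bot$. Since $(q,q)$ is small, $z\ne q$. Let $z_1$ be the child
 of $z$ from which $q$ descends. Then $(z_1,q)$ is small, and
 $h(z_2,\bot)\le4j-2$ by the first case. Now \eqref{eq:split} gives
 $h(p,q)\le4j$.\qedhere
\end{itemize}
\end{proof}

From now on, all symbols and rules are those of the grammar in
Lemma~\ref{lem:reduction}.

\section{Rounding a lottery}
\label{sec:rounding}

\begin{definition}
A \emph{lottery} for a symbol $X$ is a finite expression tree of one of three
forms:
\begin{itemize}
 \item a \emph{constant} $v$, where $X\to v$ is a rule and $Av\le\one$;
 \item a \emph{sum} $R_1+R_2$, where $X\to YZ$ is a rule and $R_1,R_2$ are
 lotteries for $Y,Z$;
 \item a \emph{mixture} $\mix(R_1,\dotsc,R_N)$ of lotteries for $X$.
\end{itemize}
An \emph{outcome} is the vector obtained by replacing every mixture by one of
its arguments and evaluating the sums.
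\end{definition}

Every outcome belongs to $S(X)$. We attach three quantities to a lottery $R$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|ccc}
 R & v & R_1+R_2 & \mix(R_1,\dotsc,R_N)\\ \hline
 \cost(R) & c\T v & \cost(R_1)+\cost(R_2) & \max_r\cost(R_r)\\
 \mu(R) & Av & \mu(R_1)+\mu(R_2) & \frac1N\sum_r\mu(R_r)\\
 \rho(R) & 0 & \max\{\rho(R_1),\rho(R_2)\}+\|\mu(R)\|_\infty & \max_r\rho(R_r)
\end{array}
\]
Thus $\cost(R)$ is the largest cost of an outcome. The vector
$\mu(R)\in\R^m_{\ge0}$ is the expected load $Ax$ when the mixtures choose
uniformly and independently. We call $\|\mu(R)\|_\infty$ the \emph{width} and
$\rho(R)$ the \emph{risk}. The risk is the largest total width of the sums on a
root-to-leaf path.

\begin{lemma}\label{lem:round}
Let $R$ be a lottery of width at most $2$, and let $K\ge\rho(R)+2$. One can find
an outcome $x$ with $Ax\le(K+1)\ln(2m)\cdot\one$, deterministically and in time
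polynomial in $m$, $d$, and the number of nodes of $R$.
\end{lemma}

\begin{proof}
For the $j$th row $a_j$ of $A$, define $\psi_j$ as $1+a_jv/K$ at a constant $v$,
as the product of the two arguments' values at a sum, and as the average of the
arguments' values at a mixture. We claim that every subexpression $Q$ of $R$
satisfies
\begin{equation}\label{eq:moment}
 \psi_j(Q)\le1+\frac{\mu_j(Q)}{K-\rho(Q)}\ .
\end{equation}
The denominator is positive since $\rho(Q)\le\rho(R)$. Constants satisfy
\eqref{eq:moment} with equality. For a mixture, average the bounds for its
arguments, whose risks are at most $\rho(Q)$. For $Q=Q_1+Q_2$, let
$B=K-\max\{\rho(Q_1),\rho(Q_2)\}$, so that $B-\mu_j(Q)\ge K-\rho(Q)>0$. By
induction and the inequalities $1+y\le e^y\le1/(1-y)$ for $0\le y<1$,
\[
 \psi_j(Q)\le e^{\mu_j(Q_1)/B}\,e^{\mu_j(Q_2)/B}
 \le\frac1{1-\mu_j(Q)/B}
 =1+\frac{\mu_j(Q)}{B-\mu_j(Q)}
 \le1+\frac{\mu_j(Q)}{K-\rho(Q)}\ .
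\]
This proves \eqref{eq:moment}. Hence $\Psi:=\sum_j\psi_j(R)\le2m$.

We now remove the mixtures one at a time. Since $R$ is a tree, $\Psi$ is an
affine function of the values $(\psi_j(Q))_j$ at any single node $Q$. If $Q$ is
a mixture, $\Psi$ is therefore the average of the values it takes when $Q$ is
replaced by each of its arguments. We evaluate these and keep the best, so
$\Psi$ does not increase. In the end we are left with an outcome $x=\sum_iv_i$,
a sum of constants. As $a_jv_i\in[0,1]$, Bernoulli's inequality gives
\[
 (1+1/K)^{a_jx}\le\prod_i(1+a_jv_i/K)\le2m\qquad\text{for every }j\ .
\]
Take logarithms and use $\ln(1+1/K)\ge1/(K+1)$.
\end{proof}

\section{Finding a lottery of optimal cost}
\label{sec:lottery}

It remains to find a lottery for $X^\circ$ with cost at most $\opt$, width at
most $2$, and risk $O(\Delta^\epsilon/\epsilon)$. Let $F_h(X)$ be the set of
vectors $x$ with $Ax\le\one$ that have a derivation from $X$ of height at
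most~$h$. The following definition is the induction hypothesis for the whole
construction.

\begin{definition}\label{def:oracle}
An \emph{$(h,\delta,W,\rho)$-oracle} takes a probability vector $w\in\R^m$. It
returns, for every symbol $X$, a list $L(X)$ of lotteries for $X$, all of width
at most $W$ and risk at most $\rho$. For every $x\in F_h(X)$, some $R\in L(X)$
must satisfy
\[
 \cost(R)\le c\T x\qquad\text{and}\qquad w\T\mu(R)\le w\T Ax+\delta\ .
\]
\end{definition}

Listing all constants gives a $(0,\delta,2,0)$-oracle for every $\delta>0$.

\subsection{The sum step}

\begin{lemma}\label{lem:sum}
From an $(h,\delta,W,\rho)$-oracle we can build an
$(h+1,3\delta,2W,\rho+2W)$-oracle. It calls the given oracle once and returns
lists of length at most $2W/\delta+1$.
\end{lemma}

\begin{proof}
On input $w$, call the given oracle on $w$ to get lists $L(\cdot)$. The
\emph{candidates} for $X$ are the members of $L(X)$ and all sums $R_1+R_2$,
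where $X\to YZ$ is a rule, $R_1\in L(Y)$, and $R_2\in L(Z)$. They have width at
most $2W$ and risk at most $\rho+2W$. Group them by the integer
$\lfloor w\T\mu(R)/\delta\rfloor\in[0,2W/\delta]$ and return a cheapest
candidate from each group.

Let $x\in F_{h+1}(X)$. Either $x\in F_0(X)\subseteq F_h(X)$, or $x=x_1+x_2$ for
a rule $X\to YZ$ with $x_1\in F_h(Y)$ and $x_2\in F_h(Z)$. Here $Ax_1\le\one$
and $Ax_2\le\one$ because $A$, $x_1$, and $x_2$ are nonnegative. In both cases
some candidate $R$ has $\cost(R)\le c\T x$ and $w\T\mu(R)\le w\T Ax+2\delta$.
The representative of its group is no more expensive, and its value of
$w\T\mu$ is larger by at most $\delta$.
\end{proof}

\subsection{The mix step}

\begin{lemma}\label{lem:mix}
Let $W\ge2$, let $1/\delta\ge3$ be an integer, and put
$N=\lceil4W^2\delta^{-2}\ln(m+1)\rceil$. From an $(h,\delta,W,\rho)$-oracle we
can build an $(h,3\delta,2,\rho)$-oracle. It calls the given oracle at most
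$(1/\delta+1)N$ times per symbol and returns lists of length at most
$1/\delta+1$.
\end{lemma}

\begin{proof}
On input $w$, run Algorithm~\ref{alg:mix} for each symbol $X$ and each
$t\in\{0,\delta,2\delta,\dotsc,1\}$, and list the results of the runs that do
not fail. The value $t$ is a guess for $w\T Ax$. The algorithm treats the
caller's requirement $w\T Ax\le t$ as one more constraint, numbered $0$, next to
the $m$ packing constraints.

\begin{algorithm}[ht]
\caption{mix-step$(X,w,t)$}\label{alg:mix}
\begin{algorithmic}[1]
 \State $(w_0,t_0)\gets(w,t)$, and $(w_j,t_j)\gets(e_j,1)$ for $j=1,\dotsc,m$
   \Comment{$e_j$ is the $j$th unit vector}
 \State $\eta\gets\delta/(2W^2)$, and $\pi_j\gets1$ for $j=0,\dotsc,m$
 \For{$r=1,\dotsc,N$}
  \State $(\bar w,\bar t)\gets\sum_j\pi_j(w_j,t_j)\big/\sum_j\pi_j$
  \State call the given oracle on $\bar w$, and let $L(X)$ be its list for $X$
  \State $R_r\gets$ a cheapest $Q\in L(X)$ with
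    $\bar w\T\mu(Q)\le\bar t+\delta$; \textbf{fail} if there is none
    \label{line:pick}
  \State $g_{rj}\gets w_j\T\mu(R_r)-t_j-\delta$ and
    $\pi_j\gets\pi_j(1+\eta g_{rj})$ for $j=0,\dotsc,m$
 \EndFor
 \State \Return $R=\mix(R_1,\dotsc,R_N)$
\end{algorithmic}
\end{algorithm}

We have $-2\le g_{rj}\le W$, so $|g_{rj}|\le W$ and $|\eta g_{rj}|\le1/2$. The
weights $\pi_j$ therefore stay positive, and each $\bar w$ is a probability
vector.

\emph{A run that does not fail nearly satisfies all $m+1$ constraints.} The
condition in Line~\ref{line:pick} says that $\sum_j\pi_jg_{rj}\le0$ for the
weights before the update. Hence $\sum_j\pi_j$ never increases, and at the end
$\pi_j=\prod_r(1+\eta g_{rj})\le m+1$ for each $j$. Taking logarithms and using
$\ln(1+y)\ge y-y^2$ for $|y|\le1/2$, we get
\[
 w_j\T\mu(R)-t_j-\delta=\frac1N\sum_{r=1}^Ng_{rj}
 \le\eta W^2+\frac{\ln(m+1)}{\eta N}\le\delta\ .
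\]
For $j\ge1$ this shows that $R$ has width at most $1+2\delta\le2$. For $j=0$ it
shows that $w\T\mu(R)\le t+2\delta$. The risk of $R$ is at most $\rho$, since
this holds for each $R_r$.

\emph{The right guess does not fail and is cheap.} Let $x\in F_h(X)$, and let
$t$ be $w\T Ax\in[0,1]$ rounded up to a multiple of $\delta$. Then
$w_j\T Ax\le t_j$ for all $j=0,\dotsc,m$, so $\bar w\T Ax\le\bar t$ in every
round. By Definition~\ref{def:oracle}, Line~\ref{line:pick} always finds a
lottery, and $\cost(R_r)\le c\T x$. Consequently
\[
 \cost(R)=\max_r\cost(R_r)\le c\T x\qquad\text{and}\qquad
 w\T\mu(R)\le t+2\delta\le w\T Ax+3\delta\ .\qedhere
\]
\end{proof}

\subsection{Putting the steps together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=\lceil\epsilon\log_2\Delta\rceil$ and $H=\lceil D/k\rceil$. Since
$\Delta\ge2$ and $\epsilon\le1$, we have $1\le k\le D\le8\log_2\Delta$ and
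\[
 2^k\le2\Delta^\epsilon,\qquad H\le\min\{9/\epsilon,\,D\},\qquad
 D\le Hk\le2D\ .
\]
We apply $H$ blocks of steps, each consisting of $k$ sum steps followed by one
mix step. This makes $s=H(k+1)\le4D$ steps in all. We start from the
$(0,3^{-s},2,0)$-oracle that lists all constants. Each step triples $\delta$, so
every step receives $\delta=3^{-i}$ for some integer $i\ge1$, as
Lemma~\ref{lem:mix} requires.

\emph{Guarantee.} Each block starts and ends with $W=2$, and it adds
$4+8+\dots+2^{k+1}<2^{k+2}$ to the risk. So the last oracle is an
$(Hk,1,2,H2^{k+2})$-oracle. Call it on any probability vector, and let $R$ be a
cheapest lottery in $L(X^\circ)$. By Lemma~\ref{lem:reduction} we have
$x^*\in F_{Hk}(X^\circ)$, so $R$ exists and $\cost(R)\le\opt$. Apply
Lemma~\ref{lem:round} with $K=H2^{k+2}+2$. The outcome $x$ lies in
$S(X^\circ)\subseteq S(I^\circ)$. It costs at most $\opt$, as does every outcome
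of $R$. The bound on $Ax$ follows from
$K+1\le72\Delta^\epsilon/\epsilon+3\le75\Delta^\epsilon/\epsilon$.

\emph{Running time.} Throughout, $W\le4\Delta$ and
$1/\delta\le3^{4D}=\poly(\Delta)$. Thus all lists have length
$\poly(\Phi,\Delta)$. We store a lottery as pointers to its arguments, together
with its cost and $\mu$. Each oracle call then performs
$\poly(\Phi,\Delta,m,d)$ operations apart from its own calls. A sum step makes
one call, and a mix step makes at most $M=\poly(\Phi,\Delta)\ln(m+1)$ calls.
There are therefore at most $(s+1)M^H$ calls in total. Written out as a tree,
$R$ has depth at most $s$ and at most $2^{Hk}M^H$ leaves. Finally, $y^H\le
H!\,e^y$ for $y\ge0$ gives $(\ln(m+1))^H\le D^H(m+1)$, so
\[
 M^H\le(\Delta\Phi)^{O(1/\epsilon)}(m+1)\ .
\]
Both the construction of $R$ and its rounding thus take
$(\Delta\Phi)^{O(1/\epsilon)}\poly(\Phi,\Delta,m,d)$ operations.

For rational input the computation is exact, and the same bound holds for bit
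operations, up to a fixed polynomial in the input length. Indeed, the costs and
the vectors $\mu$ have polynomial encoding length, and the values $\psi_j$ have
length polynomial in the input and the size of $R$. In a mix step, a common
denominator of $\bar w$ is at most $O(N)$ times as long as one of $w$, plus a
polynomial term. Over $H$ nested mix steps this contributes a factor $O(M)^H$.
\end{proof}

\end{document}
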